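\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Exact Consequences of a Radiatively Broken 2-3 Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2-3 symmetry of the neutrino mass matrix at a high scale is broken at low
energies by a flavor-dependent rescaling. We derive sum rules for
$\theta_{23}$ and $\delta$ that are exact in this rescaling and allow for all
CP phases. They hold both for the interchange symmetry and for the reflection
symmetry. They prove that the mass hierarchy fixes the octant of
$\theta_{23}$, and they turn the known first-order formulas into bounds valid
to all orders. For the interchange symmetry we find all solutions in closed
form, together with a lower bound on the neutrino masses that needs no
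knowledge of $\theta_{23}$ or of any phase. With normal hierarchy, present data
and MSSM running up to $\tan\beta\simeq58$, it reads $m_1>0.0335$ eV, and it is
saturated to within $0.3\%$. Realistic solutions already exist at
$m_1=0.035$ eV. For a rescaling of any size, the sum of the masses must
exceed $0.084$ eV.
\end{abstract}

Take the charged leptons to be mass eigenstates, and let $M$ be the complex
symmetric mass matrix of three Majorana neutrinos at experimental energies.
The masses $m_i\ge0$ and the MNS matrix $U$ are defined by
\begin{equation}
U^TMU=\diag[m_1,m_2,m_3].\label{diag}
\end{equation}
We use the standard angles and Dirac phase, with $s_{ij}=\sin\theta_{ij}$,
$c_{ij}=\cos\theta_{ij}$ and $\Delta m^2_{ij}=m_i^2-m_j^2$. The quantities
$p_i=|U_{ei}|^2$ and $\Delta_i=|U_{\mu i}|^2-|U_{\tau i}|^2$ are then
\begin{align}
(p_1,p_2,p_3)&=(c_{12}^2c_{13}^2,\ s_{12}^2c_{13}^2,\ s_{13}^2),\nonumber\\
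\Delta_1&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}
+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\label{pD}\\
\Delta_3&=-c_{13}^2\cos2\theta_{23},\qquad
\Delta_2=-\Delta_1-\Delta_3.\nonumber
\end{align}
As experiment requires, the masses are taken to be distinct and all $p_i$ to
be nonzero. The hierarchy may be normal (nh, $m_1<m_2<m_3$) or inverted
(ih, $m_3<m_1<m_2$), and the smallest mass $m_0$ may vanish.

Let $S$ be the matrix that exchanges $\nu_\mu$ and $\nu_\tau$. Two kinds of
2-3 symmetry have been proposed for the mass matrix $m'$ at a high scale,
\begin{equation}
Sm'S=m'\quad\text{(interchange)},\qquad
Sm'S=m'^*\quad\text{(reflection)}.\label{sym}
\end{equation}
The first appears in Refs.~\cite{FN,LAM}, up to a sign convention for
$\nu_\tau$, and the second in Ref.~\cite{HS}. Both are reviewed in
Ref.~\cite{XZ}. Renormalization-group evolution gives \cite{EL}
\begin{equation}
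M=Dm'D,\qquad D=\diag[\sqrt{I_e},\sqrt{I_\mu},\sqrt{I_\tau}],\label{rg}
\end{equation}
with $I_\alpha>0$. We measure the breaking by
\begin{equation}
r=\sqrt{\frac{I_\tau}{I_\mu}}\ne1,\qquad \e=\frac{1-r^2}{1+r^2}.
\end{equation}
In the MSSM $\e$ is positive. The setting of Ref.~\cite{LAM}, with a high
scale of $10^{13}$ GeV and $\tan\beta\le58.2$, has $I_\tau/I_\mu\ge0.8297$.
We shall accordingly call $0<\e\le0.093$ the MSSM range. The derivations below
use only (\ref{sym}) and (\ref{rg}), and hold for every $0<|\e|<1$.

Lam \cite{LAM} studied the interchange symmetry numerically, with all phases
set to zero and $\tan^2\theta_{23}=1.6$. He found that $m_1$ is at least about
$0.025$ eV and that the inverted hierarchy is excluded. Later work showed that
running can lift $\theta_{13}$ from zero to a value of order $0.1$ only for
quasi-degenerate masses \cite{DGR}. A scan over general breakings of less than
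$20\%$ disfavored $m_1<0.025$ eV in the normal hierarchy \cite{GJP}. Most
recently, Chamoun, Hamzaoui and Toharia \cite{CHT} treated the texture
(\ref{rg}) with free phases and free $r$. They obtained the allowed region of
$m_0$ and $|U_{\mu3}|$ numerically, and gave approximate formulas at $m_0=0$.

For the reflection symmetry, the shifts of $\theta_{23}$ and $\delta$ are
known to first order in $\e$ \cite{ZHOU,HXZ}. A correlation between the octant
and the hierarchy has been seen at that order and in numerical solutions
\cite{ZHOU,HXZ,LX}; see Ref.~\cite{PD} for recent studies. The expansion in
$\e$ contains the combination $\e(m_1+m_2)^2/\Delta m^2_{21}$, however, which
can exceed one even for moderate masses. We shall make no expansion.

Our first result covers both symmetries in (\ref{sym}). \emph{There are real
angles $\psi_{ij}=-\psi_{ji}$ such that}
\begin{equation}
\Delta_i=\e\sum_{j\ne i}p_kK_{ij},\qquad
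K_{ij}=\frac{m_i^2-m_j^2}{m_i^2+m_j^2-2m_im_j\cos\psi_{ij}}.\label{sum}
\end{equation}
Here and below $k$ is the index different from $i$ and $j$. Whatever the
angles may be, $K_{ij}=-K_{ji}$ has the sign of $m_i-m_j$, and
\begin{equation}
\zeta_{ij}\le|K_{ij}|\le\frac1{\zeta_{ij}},\qquad
\zeta_{ij}\equiv\frac{|m_i-m_j|}{m_i+m_j}.\label{K}
\end{equation}

To prove (\ref{sum}), it is enough to find a $3\times3$ matrix $B$ with the
three properties
\begin{align}
m_i|B_{ij}|&=m_j|B_{ji}|,\label{B1}\\
|B_{ij}-B_{ji}|^2&=(r^{-1}-r)^2p_k\qquad(i\ne j),\label{B2}\\
\sum_j\left(|B_{ji}|^2-|B_{ij}|^2\right)&=(r^{-2}-r^2)\Delta_i.\label{B3}
\end{align}
Indeed, fix $i\ne j$. By (\ref{B1}), $|B_{ji}|=\rho m_i$ and
$|B_{ij}|=\rho m_j$ for some $\rho\ge0$. Let $\psi_{ij}$ be the relative phase
of these two elements, or zero if one of them vanishes. Then (\ref{B2}) reads
$\rho^2(m_i^2+m_j^2-2m_im_j\cos\psi_{ij})=(r^{-1}-r)^2p_k$, so that
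\[
|B_{ji}|^2-|B_{ij}|^2=\rho^2(m_i^2-m_j^2)=(r^{-1}-r)^2p_kK_{ij}.
\]
Substitution in (\ref{B3}) gives (\ref{sum}), because
$(r^{-1}-r)^2/(r^{-2}-r^2)=\e$. In constructing $B$ we shall use the cofactor
identity of a unitary matrix,
\begin{equation}
|U_{\mu i}U_{\tau j}-U_{\tau i}U_{\mu j}|^2=p_k.\label{cof}
\end{equation}

For the reflection symmetry, set
\begin{equation}
T=D^{-1}SD=\begin{pmatrix}1&0&0\\0&0&r\\0&r^{-1}&0\end{pmatrix},\qquad
B=U^\dagger TU^*.
\end{equation}
The symmetry says that $m'S$ is Hermitian. Hence so are $MT=D(m'S)D$ and
$U^T(MT)U^*=\diag[m_1,m_2,m_3]\,B$, which gives (\ref{B1}). Next,
\[
B_{ij}-B_{ji}=(r-r^{-1})(U_{\mu i}U_{\tau j}-U_{\tau i}U_{\mu j})^*,
\]
so (\ref{B2}) follows from (\ref{cof}). Finally, unitarity of $U$ gives
\begin{align*}
\sum_j|B_{ji}|^2&=p_i+r^{-2}|U_{\mu i}|^2+r^2|U_{\tau i}|^2,\\
\sum_j|B_{ij}|^2&=p_i+r^2|U_{\mu i}|^2+r^{-2}|U_{\tau i}|^2,
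\end{align*}
and the difference is (\ref{B3}).

The interchange symmetry holds if and only if $(0,1,-1)^T$ is an eigenvector
of the symmetric matrix $m'$. By (\ref{rg}), this is the statement that
\begin{equation}
Mx=\lambda y,\qquad x=\frac{(0,r,-1)^T}{\sqrt{1+r^2}},\qquad
y=\frac{(0,1,-r)^T}{\sqrt{1+r^2}},\label{xy}
\end{equation}
for some complex $\lambda$. The components $x_i=(U^\dagger x)_i$ and
$y_i=(U^\dagger y)_i$ of these unit vectors therefore obey
$m_ix_i=\lambda y_i^*$. Their explicit form, together with (\ref{cof}) and
$x_\mu y_\tau-x_\tau y_\mu=\e$, gives
\begin{equation}
|x_iy_j-x_jy_i|^2=\e^2p_k,\qquad |y_i|^2-|x_i|^2=\e\Delta_i.\label{xy2}
\end{equation}
Now take $B_{ij}=(r+r^{-1})x_iy_j$. Since
$m_i|x_i||y_j|=|\lambda||y_i||y_j|$ is symmetric in $i$ and $j$,
(\ref{B1}) holds. The two relations in (\ref{xy2}) are (\ref{B2}) and
(\ref{B3}). This completes the proof of (\ref{sum}).

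With the help of (\ref{pD}), the cases $i=3$ and $i=1$ of (\ref{sum}) become
\begin{align}
\cos2\theta_{23}&=-\e\left(s_{12}^2K_{31}+c_{12}^2K_{32}\right),\label{t23}\\
s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta
&=-\e\left(s_{13}^2K_{21}+aK_{31}-bK_{32}\right),\label{del}
\end{align}
where $a=s_{12}^2(c_{12}^2-s_{12}^2s_{13}^2)$ and
$b=c_{12}^2(s_{12}^2-c_{12}^2s_{13}^2)$. The first-order shifts of
$\theta_{23}$ and $\delta$ in Eqs.~(7) and (8) of Ref.~\cite{HXZ} correspond
to $K_{31}=\zeta_{31}^{-\eta}$, $K_{32}=\zeta_{32}^{-\eta'}$ and
$K_{21}=\zeta_{21}^{\eta\eta'}$, with $\eta,\eta'=\pm1$. They sit at the ends
of the intervals (\ref{K}). Higher orders, however large, can only move the
$K_{ij}$ within these intervals.

In either hierarchy $K_{31}$ and $K_{32}$ have the same sign. Thus
\emph{for $\e>0$, the normal hierarchy implies $\theta_{23}>\pi/4$ and the
inverted hierarchy implies $\theta_{23}<\pi/4$}, with the octants reversed for
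$\e<0$. There is no exception at any mass, phase or $\tan\beta$. Moreover,
\begin{equation}
s_{12}^2\zeta_{31}+c_{12}^2\zeta_{32}\le
\left|\frac{\cos2\theta_{23}}{\e}\right|\le
\frac{s_{12}^2}{\zeta_{31}}+\frac{c_{12}^2}{\zeta_{32}}.\label{two}
\end{equation}
Suppose $C\equiv|\cos2\theta_{23}|>|\e|$. By (\ref{two}), the smaller of
$\zeta_{31}$ and $\zeta_{32}$ is at most $|\e|/C$. The lighter member of a
pair has squared mass $|\Delta m_{ij}^2|(1-\zeta_{ij})^2/4\zeta_{ij}$, which
decreases with $\zeta_{ij}$, so
\begin{equation}
m_2^2\ge\Delta m^2_{32}\frac{(C-|\e|)^2}{4C|\e|}\quad\text{(nh)},\qquad
m_3^2\ge\Delta m^2_{13}\frac{(C-|\e|)^2}{4C|\e|}\quad\text{(ih)}.\label{old}
\end{equation}
The inputs of Ref.~\cite{LAM} are $C=3/13$,
$\Delta m^2_{32}=3\times10^{-3}$ eV$^2$ and $I_\tau/I_\mu=0.8298$. For these,
(\ref{old}) gives $m_2\ge0.02575$ eV, which is the threshold tabulated there
for a negligible solar splitting. That bound therefore survives arbitrary
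phases, and it applies to the reflection symmetry as well. The exclusion of
the inverted hierarchy came from choosing $\theta_{23}$ in the upper octant.

The bound (\ref{old}) disappears when $C\le|\e|$, which present data allow.
For the interchange symmetry we can do better, because it can be solved
completely. Rephase the columns of $U$ to obtain a matrix $V$ with
$V_{ei}=\sqrt{p_i}$. Then $V^TMV=\diag[z_1,z_2,z_3]$, where $|z_i|=m_i$ and the
arguments of the $z_i$ carry the Majorana phases. Define
$(\xi_1,\xi_2,\xi_3)=(z_2-z_3,\ z_3-z_1,\ z_1-z_2)$ and
\begin{equation}
N=\sum_im_i^2\xi_i,\qquad X=\sum_i\frac{|\xi_i|^2}{p_i},\qquad
Y=\sum_i\frac{m_i^2|\xi_i|^2}{p_i}.
\end{equation}
Our second result is that \emph{given values of $z_i$, $p_i$ and $\e$ arise
from an interchange-symmetric $m'$ if and only if}
\begin{equation}
\e^2=\frac{|N|^2}{p_1p_2p_3\,XY}.\label{eps}
\end{equation}
\emph{The parameters $\theta_{23}$ and $\cos\delta$ then follow from
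(\ref{t23}) and (\ref{del}), with}
\begin{equation}
K_{ij}=\frac{m_i^2-m_j^2}
{\left|z_i\xi_i/\xi_i^*-z_j\xi_j/\xi_j^*\right|^2}.\label{Kz}
\end{equation}

To see this, take components with respect to $V$ from now on. The relations
(\ref{xy2}) are unchanged, and $z_ix_i=\lambda y_i^*$. Since neither $x$ nor
$y$ has an electron component,
\[
\sum_i\sqrt{p_i}\,x_i=0,\qquad \sum_i\sqrt{p_i}\,z_ix_i=0.
\]
The $z_i$ are distinct, so these two equations force
$\sqrt{p_i}\,x_i\propto\xi_i$. It follows that $|\lambda|^2=Y/X>0$, and that,
up to one overall phase for each vector,
\begin{equation}
x_i=\frac{\xi_i}{\sqrt{p_iX}},\qquad
y_i=\frac{z_i^*\xi_i^*}{\sqrt{p_iY}}.\label{comp}
\end{equation}
Multiplying out shows that $\xi_1z_2^*\xi_2^*-\xi_2z_1^*\xi_1^*=N^*$. Thus
the first relation in (\ref{xy2}), for $k=3$, is (\ref{eps}). The angle
$\psi_{ij}$ is the relative phase of $y_i/x_i$ and $y_j/x_j$, which gives
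(\ref{Kz}).

Conversely, assume (\ref{eps}), and let $\hat x$ and $\hat y$ be the unit
vectors with components (\ref{comp}). Both are orthogonal to the real unit
vector $\hat e=(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})^T$, so $\hat x\times\hat y$
is parallel to $\hat e$. Its third component has modulus $|\e|\sqrt{p_3}$ by
(\ref{eps}), so its norm is $|\e|$. Therefore
$|\hat x^\dagger\hat y|=\sqrt{1-\e^2}=x^\dagger y$. Choose the phase of
$\hat y$ to make $\hat x^\dagger\hat y$ positive. The triples
$(\hat e,\hat x,\hat y)$ and $((1,0,0)^T,x,y)$ now have the same inner
products, so a unitary matrix $V$ maps the first onto the second. This $V$ has
$V_{ei}=\sqrt{p_i}$, and $M=V^*\diag[z_1,z_2,z_3]V^\dagger$ satisfies
(\ref{xy}), as required.

If the $z_i$ are real, then $M$ is real and both symmetries in (\ref{sym})
hold. In that case $K_{ij}=(z_i+z_j)/(z_i-z_j)$. The choices
$z=(m_1,m_2,\pm m_3)$ thus attain the two ends of (\ref{two}).

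We now eliminate the phases from (\ref{eps}). Label the lightest, middle and
heaviest states by $\ell,n,h$, and put
\[
g_\ell=m_n^2-m_\ell^2,\qquad g_h=m_h^2-m_n^2,\qquad
\kappa=|\e|\sqrt{p_1p_2p_3}.
\]
For a number $t$, let $A_\ell=g_\ell(p_\ell+t)$ and $A_h=g_h(p_h-t)$, and let
$L(t)$ be the smaller root of
\begin{equation}
L^2-\left[A_\ell(1-p_\ell)+A_h(1-p_h)\right]L+A_\ell A_hp_n=0.\label{L}
\end{equation}
This function involves only $\theta_{12}$, $\theta_{13}$ and the two mass
splittings. Our third result is that \emph{the interchange symmetry implies,
for every $t>0$,}
\begin{equation}
m_n^2\ge\frac{t\,L(t)}{t^2+\kappa^2}.\label{bound}
\end{equation}

For the proof, note that $\sum_i\xi_i=0$, so that
$\pm N=g_\ell(z_h-z_n)+g_h(z_\ell-z_n)$. We also have
\[
-2\,\mathrm{Re}\,[z_n^*(z_h-z_n)]=|\xi_\ell|^2-g_h,\qquad
-2\,\mathrm{Re}\,[z_n^*(z_\ell-z_n)]=|\xi_h|^2+g_\ell.
\]
Multiply these by $g_\ell$ and $g_h$ respectively and add. The terms
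$g_\ell g_h$ cancel, and we find
\[
2m_n|N|\ge g_\ell|\xi_\ell|^2+g_h|\xi_h|^2.
\]
By (\ref{eps}), $|N|=\kappa|\lambda|X$. Dividing by $X$ and using
(\ref{comp}),
\[
g_\ell p_\ell|x_\ell|^2+g_hp_h|x_h|^2\le2\kappa m_n|\lambda|
\le\frac{\kappa^2m_n^2}{t}+t|\lambda|^2.
\]
Since $|\lambda|^2=\sum_im_i^2|x_i|^2=m_n^2-g_\ell|x_\ell|^2+g_h|x_h|^2$,
this becomes
\[
\left(t+\frac{\kappa^2}{t}\right)m_n^2\ge A_\ell|x_\ell|^2+A_h|x_h|^2.
\]
The right-hand side is the quadratic form of $A=\diag[A_\ell,0,A_h]$,
evaluated on a unit vector in the plane orthogonal to $\hat e$. On that plane
the form has trace $\mathrm{tr}A-\hat e^TA\hat e$ and determinant
$\hat e^T(\mathrm{adj}A)\hat e=A_\ell A_hp_n$. Its smallest eigenvalue is
therefore $L(t)$, and (\ref{bound}) follows.

To compare with experiment we use the NuFit 7.0 analysis, in its ATM-IC23
variant \cite{NUFIT}. The central values of
$(s_{12}^2,\,s_{13}^2,\,\Delta m^2_{21},\,m_h^2-m_\ell^2)$ are
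\begin{align*}
&(0.3039,\ 0.02240,\ 7.451\times10^{-5},\ 2.514\times10^{-3})\quad\text{(nh)},\\
&(0.3034,\ 0.02245,\ 7.438\times10^{-5},\ 2.526\times10^{-3})\quad\text{(ih)},
\end{align*}
with splittings in eV$^2$. These four parameters are known to $2.5\%$ or
better, and we hold them fixed. The $3\sigma$ ranges of $(s_{23}^2,\delta)$ are
(0.441--0.581, $117^\circ$--$406^\circ$) for nh and
(0.443--0.587, $209^\circ$--$346^\circ$) for ih. All the numbers that follow
are obtained by substitution in the formulas above.

For the normal hierarchy $\sqrt{p_1p_2p_3}=0.06730$, so $\kappa\le0.00626$ in
the MSSM range. From (\ref{L}), $L(0)=1.510\times10^{-5}$ eV$^2$ and
$L(0.00626)=1.504\times10^{-5}$ eV$^2$. As a minimum of affine functions of
$t$, $L$ is concave, so between these two points it is no smaller than the
second value. Taking $t=\kappa$ in (\ref{bound}) gives
$\e\,m_2^2>1.116\times10^{-4}$ eV$^2$, and hence
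\begin{equation}
m_1>0.0335\ \text{eV},\qquad \sum_im_i>0.128\ \text{eV},\label{num}
\end{equation}
for every $\theta_{23}$, every $\delta$ and all Majorana phases. If
$\e\le0.05$, the bound rises to $m_1>0.046$ eV.

Some exact solutions are listed in Table~\ref{tab}. The first row has
$m_1=0.0336$ eV, so (\ref{num}) cannot be raised by more than $0.3\%$ without
further input. Its $\theta_{23}$ is too large. The second row, at
$m_1=0.035$ eV, has all six oscillation parameters within their experimental
ranges. The observed $\theta_{13}$ thus neither rules out an exact interchange
symmetry nor forces a quasi-degenerate spectrum.

This does not conflict with Ref.~\cite{DGR}. In the second row
$|x_3|^2\simeq10^{-3}$, so the state that decouples from $\nu_e$ at the high
scale belongs to the solar pair. The angle generated by running is then
$\theta_{12}$ and not $\theta_{13}$. This assignment of the odd state was
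pointed out in Ref.~\cite{FY}, and a radiative origin of the solar parameters
was studied in Ref.~\cite{AR}. Equations (\ref{eps}) and (\ref{bound}) cover
every assignment at once.

A bound remains even if nothing is assumed about the size or sign of $\e$.
Suppose the hierarchy is normal and $m_1\le0.015$ eV, so that
$m_2^2<3.00\times10^{-4}$ eV$^2$. The $\zeta_{ij}$ decrease as $m_1$ grows, so
the left-hand side of (\ref{two}) is at least $0.518$. With
$|\cos2\theta_{23}|\le0.162$, this gives $|\e|<0.313$ and $\kappa<0.0211$.
But $L(0.014)=1.390\times10^{-5}$ eV$^2$, and (\ref{bound}) at $t=0.014$ then
demands $m_2^2>3.03\times10^{-4}$ eV$^2$, a contradiction. Hence
$m_1>0.015$ eV, and
\begin{equation}
\sum_im_i>0.084\ \text{eV}\qquad\text{for any rescaling }D.\label{any}
\end{equation}
The inverted hierarchy satisfies (\ref{any}) automatically. For comparison,
DESI and CMB data give a $95\%$ upper limit of $0.064$ eV in $\Lambda$CDM, and
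$0.16$ eV if the dark energy evolves \cite{DESI}. The first limit would exclude
the interchange symmetry whatever the origin of $D$. The second leaves a narrow
window above (\ref{num}).

In the inverted hierarchy the middle mass is large to begin with, and $m_3$
may vanish. At $m_3=0$ we have $K_{31}=K_{32}=-1$. With $d=|z_1-z_2|$ we also
have $|N|=m_1m_2d$ and $K_{21}=\Delta m^2_{21}/d^2$. The general solution of
the interchange symmetry is then
\begin{gather}
\cos2\theta_{23}=\e,\qquad
\e^2=\frac{d^2}{s_{13}^2\left(m_2^2/c_{12}^2+m_1^2/s_{12}^2\right)
+c_{13}^2d^2},\nonumber\\
\cos\delta=-\frac{\e\,s_{13}}{\sqrt{1-\e^2}\,\sin2\theta_{12}}
\left(\frac{\Delta m^2_{21}}{d^2}-\cos2\theta_{12}\right),\label{ih}
\end{gather}
so $\theta_{23}$ determines $\cos\delta$. Since $d\ge m_2-m_1$, we need
$|\e|\ge0.0459$, that is, $|U_{\mu3}|\le0.683$ or $|U_{\mu3}|\ge0.715$. This is
the gap found in Ref.~\cite{CHT}, of which (\ref{ih}) is the exact form. The
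last row of Table~\ref{tab} is a solution of this kind that lies in the MSSM
range and within the $3\sigma$ ranges above.

The reflection symmetry allows $m_0=0$ in both hierarchies, but (\ref{del})
ties the mass scale to $\delta$. Consider the normal hierarchy in the MSSM
range, where $a=0.2095$ and $b=0.2007$. The intervals (\ref{K}) widen as $m_1$
grows, so it suffices to evaluate them at the largest $m_1$ considered. For
$m_1\le0.01$ eV, (\ref{two}) gives $\sin2\theta_{23}>0.988$, and the bracket
in (\ref{del}) lies between $-0.197$ and $0.356$. Therefore
\begin{equation}
-0.25<\cos\delta<0.14\qquad(m_1\le0.01\ \text{eV}).
\end{equation}
For $m_1\le0.025$ eV the bracket is below $1.28$, so $\cos\delta>-0.88$ if
$\theta_{23}$ is in its $3\sigma$ range. The present central value
$\delta=207^\circ$ \cite{NUFIT} would thus require $m_1>0.025$ eV. We also
note that the central values of $s_{23}^2$, namely $0.480$ for nh and $0.553$
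for ih, both lie in the octant forbidden for $\e>0$. Neither preference is yet
significant. Establishing either one would rule out both symmetries with MSSM
running.

All of these conclusions rest on the form (\ref{rg}). Seesaw thresholds, or
flavor mixing among sleptons, can produce corrections of a different form and
are not covered. Nor is the weaker hypothesis of Ref.~\cite{LX}, in which
$|U_{\mu i}|=|U_{\tau i}|$ at the high scale with unrestricted Majorana phases.
For the reflection symmetry we have not determined which angles $\psi_{ij}$
actually occur, so the ranges obtained there are necessary conditions only.

In summary, the interchange and reflection symmetries obey the same exact sum
rules (\ref{sum}) after radiative breaking. These fix the octant of
$\theta_{23}$ from the hierarchy, and bound $\theta_{23}$ and $\delta$ to all
orders. The interchange symmetry is solved by (\ref{eps}) and (\ref{Kz}), and
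implies the mass bound (\ref{bound}). In the MSSM range it requires either a
normal hierarchy with $\theta_{23}>\pi/4$ and $m_1>0.0335$ eV, or an inverted
hierarchy with $\theta_{23}<\pi/4$. Solutions of both kinds exist.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|l|l|l|}\hline
Type&$(z_1,z_2,z_3)$&$m_0$ (eV)&$\e$&$s_{23}^2$&$\delta$\\ \hline
nh&$(m_1,m_2,m_3)$&0.0336&0.0929&0.669&$180^\circ$\\
  &$(m_1,m_2,-m_3)$&0.035&0.0904&0.512&$180^\circ$\\
  &$(m_1,m_2,-m_3)$&0.050&0.0451&0.504&$180^\circ$\\ \hline
ih&$(m_1,m_2,0)$&0&0.0459&0.477&$180^\circ$\\
  &$(m_1,m_2e^{i\varphi},0)$&0&0.093&0.454&$119^\circ$ or $241^\circ$\\ \hline
\end{tabular}
\caption{Solutions of the interchange symmetry that reproduce the central
values of $\theta_{12}$, $\theta_{13}$ and both mass splittings. The last three
columns are rounded values of (\ref{eps}), (\ref{t23}) and (\ref{del}). The
first four rows are real, and so possess the reflection symmetry as well. In the
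last row $|\varphi|\simeq1.5^\circ$, and the two signs of $\varphi$ give the two
values of $\delta$.}
\label{tab}
\end{table}

\end{document}
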